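# Gaussian Pinsker Inequalities and the Privacy Curve of DP-SGD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare an arbitrary Gaussian location mixture with a standard Gaussian, in any dimension. At each prior, the Bayes risk of this testing problem equals that of exactly one Gaussian shift. We prove that the size of this shift is monotone in the prior. This settles two conjectures about differentially private stochastic gradient descent. For any number of steps, removing a record costs at least as much privacy as adding one, as Lebeda, Regehr, Kamath and Steinke conjectured. The privacy curves of Poisson and deterministic batching cross exactly once, as Chua et al. conjectured. We also obtain best possible bounds on the whole curve from one of its values. An integral representation then gives tight inequalities between $f$-divergences of Gaussian mixtures.

## 1 Introduction

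The privacy guarantee of differentially private stochastic gradient descent (DP-SGD) [1] is a statement about divergences between two distributions. For $T$ steps with Poisson sampling rate $q$ and noise level $\sigma$, the worst-case pair is, after rescaling [5, 20],

$$
P=\big((1-q)N(0,1)+qN(1/\sigma,1)\big)^{\otimes T},\qquad Q=N(0,1)^{\otimes T}. \tag{1}
$$

Removing and adding a record give the two *privacy curves*

$$
\delta^{\rm rem}(\varepsilon)=\sup_A\,[P(A)-e^{\varepsilon}Q(A)],\qquad
\delta^{\rm add}(\varepsilon)=\sup_A\,[Q(A)-e^{\varepsilon}P(A)].
$$

The algorithm is $(\varepsilon,\delta)$-differentially private exactly when both are at most $\delta$. We write $\delta_\nu(\varepsilon)$ for the common value of the two curves for the pair $N(\nu,1),N(0,1)$. The curves of (1) can be computed numerically, but two basic questions about their shape have remained open (Appendix A reviews earlier work).

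Lebeda et al. [14] showed that for other mechanisms the order of the two curves can change under composition. They conjectured that for (1),

$$
\delta^{\rm add}(\varepsilon)\le\delta^{\rm rem}(\varepsilon)\qquad\text{for all }q,\sigma,T\text{ and all }\varepsilon\ge0. \tag{2}
$$

Chua et al. [5] compared (1), for $q=1/T<1$, with deterministic batching, whose curve is $\delta_{1/\sigma}$. They proved that Poisson sampling is more private for small $\varepsilon$ and less private for large $\varepsilon$. Their Conjecture 4.3 asserts that a single threshold separates the two regimes.

We prove both conjectures, in a much wider setting. Let $Q=N(0,I_d)$, and let $P$ be the law of $\theta+Z$, where $Z\sim Q$ and $\theta$ is *any* random vector independent of $Z$. We call such a $P$ a *Gaussian mixture*. Our main result is Theorem 5, and it has the following consequence.

**Corollary 1.** *Let $P$ be a Gaussian mixture whose shift $\theta$ is not almost surely constant, and let $R=\operatorname{ess\,sup}\|\theta\|\in(0,\infty]$.*

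*(a) Define $\mu_0$ by $\delta_{\mu_0}(0)=\delta^{\rm rem}(0)$. Then for every $\varepsilon>0$,*

$$
\delta^{\rm add}(\varepsilon)<\delta_{\mu_0}(\varepsilon)<\delta^{\rm rem}(\varepsilon).
$$

*(b) For every $\nu\in(0,R)$ there is an $\varepsilon^*\in[0,\infty)$ such that $\delta^{\rm rem}<\delta_\nu$ on $[0,\varepsilon^*)$ and $\delta^{\rm rem}>\delta_\nu$ on $(\varepsilon^*,\infty)$.*

*(c) Suppose $\delta^{\rm rem}(\varepsilon_0)\le\delta_\nu(\varepsilon_0)$ for some $\varepsilon_0\ge0$ and $\nu>0$. Then both curves are at most $\delta_\nu$ on $[0,\varepsilon_0]$. Moreover, with $\Phi$ the standard normal distribution function, every event $A$ satisfies*

$$
P(A)\le\Phi\big(\Phi^{-1}(Q(A))+\nu\big)+\delta_\nu(\varepsilon_0),
$$

*and the same holds with $P$ and $Q$ exchanged.*

Part (a) proves (2). Parts (a) and (b) together prove the conjecture of Chua et al. Part (c) shows that one reported pair $(\varepsilon,\delta)$ says far more about DP-SGD than about a general algorithm. If (1) satisfies $(8,10^{-5})$-privacy, then (c) applies with $\nu=1.7$. The advantage $\sup_A|P(A)-Q(A)|$ of any membership test is then below $0.61$, whatever $q$, $\sigma$ and $T$ are. For a general pair the best bound exceeds $0.999$.

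The bounds in Theorem 6 follow the approach of Reid and Williamson's generalised Pinsker inequalities [18]. They treat a pair of distributions as a curve of Bayes risks, use the shape of that curve to extrapolate from sampled values, and integrate the resulting envelope to reach other divergences. For arbitrary pairs the only shape constraint is concavity, and the envelope is made of straight lines. For Gaussian mixtures, Ehrhard's inequality [8] supplies a further constraint, and Gaussian curves take the place of the lines.

Section 2 sets out the tools. Section 3 states the main result and the inequalities that follow from it, and Section 4 contains the proofs.

## 2 Background Results and Notation

The results in this section are known. We state them in the form needed later.

### 2.1 Notational Conventions

We write $x_+=\max(x,0)$ and let $\varphi$ be the standard normal density. Throughout, $Q=N(0,I_d)$. We call $P$ *log-convex* if $dP/dQ=e^F$ for a convex function $F:\mathbb R^d\to\mathbb R$. Every Gaussian mixture is log-convex, because

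$$
\frac{dP}{dQ}(z)=\mathbb E\exp\big(\langle\theta,z\rangle-\tfrac12\|\theta\|^2\big)
$$

is positive, is at most $e^{\|z\|^2/2}$, and has a convex logarithm by Hölder's inequality.

### 2.2 Divergence and Risk

For $t>0$, the *hockey-stick divergence* is

$$
H_t(P,Q)=\sup_A\,[P(A)-tQ(A)]=\mathbb E_Q\Big(\frac{dP}{dQ}-t\Big)_+ .
$$

We abbreviate it to $H_t$. With $t=(1-\pi)/\pi$, the 0-1 Bayes risk at prior $\pi$ is $\pi(1-H_t)$, and the generalised variational divergence of [18] is $V_\pi=\pi[H_t-(1-t)_+]$. Thus $t\mapsto H_t$ is the Bayes risk curve in other coordinates. It is continuous and nonincreasing in $t$, and it is convex in $P$. Passing to complements gives

$$
H_t(Q,P)=1-t+t\,H_{1/t}(P,Q). \tag{3}
$$

For the pair $N(\nu,1),N(0,1)$ with $\nu>0$, the curve is

$$
G_\nu(t)=\max_{c\in\mathbb R}\,[\Phi(\nu-c)-t\,\Phi(-c)],
\quad\text{attained only at } c=\frac\nu2+\frac{\ln t}{\nu}. \tag{4}
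$$

We set $G_0(t)=(1-t)_+$. Note that $\delta_\nu(\varepsilon)=G_\nu(e^\varepsilon)$.

For fixed $t$, the map $\nu\mapsto G_\nu(t)$ is a continuous increasing bijection from $[0,\infty)$ onto $[(1-t)_+,1)$. When $P\ll Q$, the value $H_t$ lies in this interval. We may therefore define the *equivalent shift* $\mu(t)$ by

$$
H_t(P,Q)=G_{\mu(t)}(t). \tag{5}
$$

A Gaussian pair is symmetric, so (3) gives $G_\nu(t)=1-t+tG_\nu(1/t)$. Hence

$$
H_t(Q,P)=G_{\mu(1/t)}(t). \tag{6}
$$

The single function $\mu$ thus encodes both privacy curves.

### 2.3 Integral Representations of $f$-divergences

Let $f\in C^2(0,\infty)$ be convex with $f(1)=0$, and put $\mathbb I_f(P,Q)=\mathbb E_Q f(dP/dQ)$.

**Theorem 2** ([16], see also [18]). *If $P$ and $Q$ are mutually absolutely continuous, then*

$$
\mathbb I_f(P,Q)=\int_0^\infty[H_t-(1-t)_+]\,f''(t)\,dt. \tag{7}
$$

This is Taylor's formula for $f$ at $1$, integrated against $Q$. Applying (3) on $t<1$ gives the equivalent form

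$$
\mathbb I_f(P,Q)=\int_1^\infty\big[H_t(P,Q)f''(t)+H_t(Q,P)\,t^{-3}f''(1/t)\big]\,dt. \tag{8}
$$

Write $\mathbb I_f[\nu]$ for the divergence of $N(\nu,1)$ from $N(0,1)$. Table 1 lists the cases we use.

| Divergence | Weight $f''(t)$ | $\mathbb I_f[\nu]$ |
|---|---|---|
| Reverse Kullback–Leibler, $\mathrm{KL}(Q,P)$ | $t^{-2}$ | $\nu^2/2$ |
| Hellinger, $h^2$ | $\frac12t^{-3/2}$ | $2-2e^{-\nu^2/8}$ |
| Jensen–Shannon, $\mathrm I$ | $\frac1{2t(1+t)}$ | $C(\nu):=\ln2-\mathbb E\ln(1+e^{-\nu Z-\nu^2/2})$ |
| Kullback–Leibler, $\mathrm{KL}(P,Q)$ | $t^{-1}$ | $\nu^2/2$ |
| Pearson, $\chi^2(P,Q)$ | $2$ | $e^{\nu^2}-1$ |

*Table 1: Weights and Gaussian values. Here $Z\sim N(0,1)$.*

### 2.4 Convexity of Gaussian Rearrangements

**Theorem 3** (Ehrhard [8]). *Let $A,B\subseteq\mathbb R^d$ be closed convex sets of positive $Q$-measure, and let $\lambda\in(0,1)$. Then*

$$
\Phi^{-1}\big(Q(\lambda A+(1-\lambda)B)\big)\ge\lambda\,\Phi^{-1}(Q(A))+(1-\lambda)\,\Phi^{-1}(Q(B)).
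$$

The following standard consequence (compare [13, 17]) reduces our problem to one dimension.

**Lemma 4.** *Let $F:\mathbb R^d\to\mathbb R$ be convex. There is a nondecreasing convex $\psi:\mathbb R\to\mathbb R$ whose law under $N(0,1)$ is the law of $F$ under $Q$.*

**Proof.** Let $\psi(z)=\inf\{\ell:Q(F\le\ell)\ge\Phi(z)\}$. This quantile function is finite and nondecreasing, and it has the required law.

Given $z_0$ and $z_1$, the sets $A_i=\{F\le\psi(z_i)\}$ are closed and convex, and $Q(A_i)\ge\Phi(z_i)$. By convexity, $F\le\lambda\psi(z_0)+(1-\lambda)\psi(z_1)$ on $\lambda A_0+(1-\lambda)A_1$. By Theorem 3, this set has measure at least $\Phi(\lambda z_0+(1-\lambda)z_1)$. Hence $\psi(\lambda z_0+(1-\lambda)z_1)\le\lambda\psi(z_0)+(1-\lambda)\psi(z_1)$. ∎

## 3 Main Result

For an arbitrary pair of distributions, the equivalent shift can rise and fall. Log-convexity prevents this.

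**Theorem 5.** *Let $P$ be log-convex. Then $\mu$ is nondecreasing on $(0,\infty)$. More precisely, either $\mu$ is constant, or*

$$
\mu(s)<\mu(t)\qquad\text{whenever } s<t\text{ and }\mu(s)>0. \tag{9}
$$

*If $P$ is a Gaussian mixture, then $\mu(t)\to\operatorname{ess\,sup}\|\theta\|$ as $t\to\infty$, and $\mu$ is constant only if $\theta$ is almost surely constant.*

The theorem places no restriction on the dimension or on the law of $\theta$. It therefore covers the following pairs from privacy accounting.

- Poisson sampling with arbitrary schedules, where $\theta_i=B_i/\sigma_i$ and $B_i\sim\mathrm{Bernoulli}(q_i)$.
- Groups of records, where the $B_i$ are binomial.
- Balls-and-bins sampling [6, 9], where $\sigma\theta$ is a uniformly random coordinate vector.
- Correlated-noise mechanisms [4], where $\theta$ is a linear image of a random participation vector.

It also covers every composition of these, since composition concatenates independent shifts.

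As in [18], we can now ask what one known value implies about other divergences.

**Theorem 6.** *Let $P$ be a Gaussian mixture and let $\nu\ge0$.*

*(i) Suppose $s\ge1$ and $H_s=G_\nu(s)=\delta>0$. Then*

$$
\begin{aligned}
\max(\delta,1-t)&\le H_t\le G_\nu(t)&&\text{for }t\le s,\\
G_\nu(t)&\le H_t\le\delta&&\text{for }t\ge s.
\end{aligned}
$$

*All four bounds are best possible, already among the pairs (1) with $T=1$.*

*(ii) Suppose that $f''>0$, that $g''/f''$ is nondecreasing, and that $\mathbb I_f[\nu]$ and $\mathbb I_g[\nu]$ are finite. If $\mathbb I_f(P,Q)=\mathbb I_f[\nu]$, then*

$$
\mathbb I_g(P,Q)\ge\mathbb I_g[\nu],
$$

*with equality when $\theta$ is constant.*

*(iii) If $f''(t)\ge t^{-3}f''(1/t)$ for all $t\ge1$, then $\mathbb I_f(P,Q)\ge\mathbb I_f(Q,P)$.*

With several sampled points $t_1<\dots<t_n$, Theorem 5 places $H_t$ between $G_{\mu(t_i)}(t)$ and $G_{\mu(t_{i+1})}(t)$ on each interval $[t_i,t_{i+1}]$. We do not claim that this envelope is optimal for $n>1$.

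## 4 Proof of Main Result

**Proof (Theorem 5).** Write $dP/dQ=e^F$, and let $\psi$ be given by Lemma 4. Then $p=e^\psi\varphi$ is a positive continuous probability density on $\mathbb R$, and $H_t=\int(p-t\varphi)_+$. Put $\bar P(c)=\int_c^\infty p$. Since $\psi$ is nondecreasing, the set $\{p>t\varphi\}$ is a half-line, the whole line, or empty. Therefore

$$
H_t=\max_{c\in[-\infty,\infty]}\,[\bar P(c)-t\,\Phi(-c)]. \tag{10}
$$

For real $c$, define $m(c)$ by $\bar P(c)=\Phi(m(c)-c)$.

*Step 1: either $p$ is a shifted Gaussian, or $m$ is strictly increasing.* Let $J=\varphi\circ\Phi^{-1}$, with $J(0)=J(1)=0$. This function is positive on $(0,1)$, and it is strictly concave because $J''=-1/J$. Differentiating $m(c)=c+\Phi^{-1}(\bar P(c))$ gives

$$
m'(c)=1-\frac{p(c)}{J(\bar P(c))}. \tag{11}
$$

Fix $c$, and let $a\ge0$ be a subgradient of $\psi$ at $c$. The supporting line $\psi(z)\ge\psi(c)+a(z-c)$ gives

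$$
p(z)\ge\kappa\,\varphi(z-a)\quad\text{for all }z,\qquad\text{where }\kappa=\frac{p(c)}{\varphi(c-a)}>0 .
$$

Integrating over $z$ shows that $\kappa\le1$. If $\kappa=1$ for some $c$, then $p=\varphi(\cdot-a)$. In that case $\mu\equiv a$, which is the first alternative of the theorem.

Assume from now on that $\kappa<1$ for every $c$. Then $p=\kappa\,\varphi(\cdot-a)+(1-\kappa)r$ for a probability density $r$, so

$$
\bar P(c)=\kappa u+(1-\kappa)w,\qquad u=\Phi(a-c)\in(0,1),\quad w=\int_c^\infty r\in[0,1].
$$

Also $p(c)=\kappa J(u)$. By concavity,

$$
J(\bar P(c))\ge\kappa J(u)+(1-\kappa)J(w)\ge p(c).
$$

The first inequality is strict if $w\ne u$, and the second is strict if $w=u$. By (11), $m'(c)>0$.

*Step 2: from $m$ to $\mu$.* Let $s<t$, and suppose $\nu:=\mu(s)>0$. Then $H_s>(1-s)_+$. The choices $c=\infty$ and $c=-\infty$ in (10) give only $0$ and $1-s$, so the maximum for $s$ is attained at a finite $c_0$. By (4),

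$$
\Phi(m(c_0)-c_0)-s\,\Phi(-c_0)=G_\nu(s)\ge\Phi(\nu-c_0)-s\,\Phi(-c_0).
$$

Hence $m(c_0)\ge\nu$. Let $c_1=\nu/2+(\ln t)/\nu$ be the maximiser in (4) for $G_\nu(t)$.

If $c_1>c_0$, then $m(c_1)>\nu$ by Step 1. Using $c_1$ in (10),

$$
H_t\ge\Phi(m(c_1)-c_1)-t\,\Phi(-c_1)>G_\nu(t).
$$

If $c_1\le c_0$, we use $c_0$ in (10) instead:

$$
\begin{aligned}
H_t&\ge H_s-(t-s)\Phi(-c_0)\\
&\ge G_\nu(s)-(t-s)\Phi(-c_1)\\
&>\Phi(\nu-c_1)-s\,\Phi(-c_1)-(t-s)\Phi(-c_1)=G_\nu(t).
\end{aligned}
$$

The strict inequality holds because $c_1$ is not the maximiser for $G_\nu(s)$.

In both cases $\mu(t)>\nu$, which proves (9). When $\mu(s)=0$, the inequality $\mu(s)\le\mu(t)$ is trivial. Thus $\mu$ is nondecreasing.

*Step 3: Gaussian mixtures.* Let $R=\operatorname{ess\,sup}\|\theta\|$. Convexity of $H_t$ in $P$ gives $H_t\le\mathbb E\,G_{\|\theta\|}(t)$, so $\mu(t)\le R$.

Now let $0<\nu<R$. There are a unit vector $v$ and a number $\rho>\nu$ such that $\beta:=\Pr(\langle v,\theta\rangle>\rho)>0$. Put $c=\nu/2+(\ln t)/\nu$ and test with the half-space $\{\langle v,z\rangle>c\}$. This gives

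$$
H_t-G_\nu(t)\ge\beta\,\Phi(\rho-c)-\Phi(\nu-c).
$$

The right side is positive for large $t$, because $\Phi(\rho-c)/\Phi(\nu-c)\to\infty$ as $c\to\infty$. Hence $\mu(t)\to R$.

Finally, suppose $\mu\equiv a$. Then $R=a$, and (7) gives $\chi^2(P,Q)=e^{a^2}-1$. With $\theta'$ an independent copy of $\theta$, this says

$$
\mathbb E\,e^{\langle\theta,\theta'\rangle}=\mathbb E_Q(dP/dQ)^2=e^{a^2}.
$$

Since $\|\theta\|,\|\theta'\|\le a$, it follows that $\langle\theta,\theta'\rangle=a^2$ almost surely. So $\theta=\theta'$ almost surely, and $\theta$ is constant. ∎

**Proof (Theorem 6).** (i) We have $\mu(s)=\nu$, so the two bounds involving $G_\nu$ follow from Theorem 5. They are attained when $q=1$ and $1/\sigma=\nu$. The other two bounds hold because $H_t$ is nonincreasing and at least $1-t$.

To see that those two cannot be improved, take $P=(1-q)N(0,1)+qN(a,1)$ with $a>\nu$. Using the events $\mathbb R$ and $(a/2,\infty)$ for the lower bound, we get

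$$
\max\big(q\Phi(a/2)-t\,\Phi(-a/2),\,1-t\big)\le H_t\le q+(1-q-t)_+=\max(q,1-t).
$$

As $q$ runs from $0$ to $1$, the value $H_s$ runs continuously from $0$ to $G_a(s)>\delta$. Choose $q=q_a$ so that $H_s=\delta$, and let $a\to\infty$. The display at $t=s$ shows that $q_a\to\delta$. It then shows that $H_t\to\max(\delta,1-t)$ for every $t$.

(ii) We may assume $\mathbb I_g(P,Q)<\infty$. The continuous function $D(t)=H_t-G_\nu(t)$ has the sign of $\mu(t)-\nu$, and $\int Df''=0$ by (7). If $D$ does not take both signs, then $D\equiv0$ and we are done.

Otherwise Theorem 5 gives a point $t^*\in(0,\infty)$ with $D\le0$ to its left and $D\ge0$ to its right. Put $k=g''(t^*)/f''(t^*)$. Then $D\cdot(g''-kf'')\ge0$ everywhere, so

$$
\mathbb I_g(P,Q)-\mathbb I_g[\nu]=\int Dg''\ge k\int Df''=0 .
$$

(iii) For $t\ge1$, Theorem 5 with (5) and (6) gives $H_t(P,Q)\ge H_t(Q,P)$. Exchanging $P$ and $Q$ in (8) pairs the smaller curve with the larger weight, so it cannot increase the integrand. ∎

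**Proof (Corollary 1).** Since $\theta$ is not constant, (9) holds. Also $P\ne Q$, so $\mu_0=\mu(1)>0$. Thus $\mu$ is strictly increasing on $[1,\infty)$, and $\mu(1/t)<\mu(1)$ for $t>1$.

(a) For $t=e^\varepsilon>1$ we have $\mu(1/t)<\mu_0<\mu(t)$. Apply (5) and (6).

(b) The function $\varepsilon\mapsto\mu(e^\varepsilon)$ increases strictly to $R$ on $[0,\infty)$. Take $\varepsilon^*=\inf\{\varepsilon\ge0:\mu(e^\varepsilon)>\nu\}$.

(c) The hypothesis gives $\mu(t)\le\nu$ for all $t\le e^{\varepsilon_0}$. With (5) and (6), this proves the first claim.

Put $\delta=\delta_\nu(\varepsilon_0)$. For $t>e^{\varepsilon_0}$ we have $H_t\le\delta$, so $H_t(P,Q)\le G_\nu(t)+\delta$ for all $t>0$. The same bound holds for $H_t(Q,P)$. For $t\ge e^{-\varepsilon_0}$ this follows from (6), and for smaller $t$ equation (3) gives $H_t(Q,P)\le1-t+t\delta$.

Events with $Q(A)\in\{0,1\}$ are trivial, so let $Q(A)=\Phi(-c)$ with $c$ finite. For $t=e^{\nu c-\nu^2/2}$, equation (4) gives

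$$
P(A)\le t\,\Phi(-c)+G_\nu(t)+\delta=\Phi(\nu-c)+\delta .
$$

The argument with $P$ and $Q$ exchanged is identical. ∎

We finish by specialising these results.

**Adding versus removing a record.** In (1), the coordinates of $\theta$ are $B_i/\sigma$ with $B_i$ independent $\mathrm{Bernoulli}(q)$. For $0<q<1$, Corollary 1(a) gives (2), with strict inequality for $\varepsilon>0$. At $\varepsilon=0$, and for $q\in\{0,1\}$, the two curves agree.

**Poisson versus deterministic batching.** Let $q=1/T$ with $T>1$. By (2), the privacy curve of Poisson sampling is $\delta^{\rm rem}$. Here $R=\sqrt T/\sigma>1/\sigma$, so Corollary 1(b) applies with $\nu=1/\sigma$. Poisson sampling is therefore strictly more private below one threshold $\varepsilon^*$ and strictly less private above it. This is Conjecture 4.3 of [5]. The threshold is positive because $\delta^{\rm rem}(0)<\delta_{1/\sigma}(0)$, as shown in [5].

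**Pinsker-type inequalities.** The relevant ratios of weights in Table 1 are increasing. Theorem 6(ii) therefore gives, for every Gaussian mixture,

$$
C\Big(\sqrt{2\,\mathrm{KL}(Q,P)}\Big)\le\mathrm I(P,Q)\le C\Big(\sqrt{2\,\mathrm{KL}(P,Q)}\Big)
$$

and

$$
\mathrm{KL}(Q,P)\le-4\ln\big(1-\tfrac12h^2\big)\le\mathrm{KL}(P,Q)\le\tfrac12\ln\big(1+\chi^2(P,Q)\big).
$$

All of these are equalities when $\theta$ is constant. The second chain involves only power weights, and it also follows from a theorem of Chen [3].

**Sums of lognormal variables.** A positive combination of jointly lognormal variables, normalised to have mean one, has the law of $dP/dQ$ under $Q$ for some Gaussian mixture $P$. Then $H_t$ is the price of a call with strike $t$, and $\mu(t)$ is its total Black–Scholes implied volatility. Theorem 5 says that the implied volatility of such a basket is nondecreasing in the strike.

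## 5 Conclusion

The Bayes risk curve of a Gaussian mixture against a standard Gaussian passes from one side of any Gaussian curve to the other at most once, and always in the same direction. This proves the conjectures of Lebeda et al. and of Chua et al. For these pairs a privacy accountant needs only the remove direction, and one value of it bounds both curves at all smaller $\varepsilon$.

The argument requires the reference distribution to be a single Gaussian. It does not treat pairs in which both distributions are mixtures, such as those arising from substituting a record, and it does not locate the threshold $\varepsilon^*$.

## Appendix A: History of the Privacy Curves

Abadi et al. [1] bounded moments of the privacy loss in both directions. Mironov, Talwar and Zhang [15] proved that, for the subsampled Gaussian, the remove direction has the larger Rényi divergence at every order $\alpha\ge1$. Rényi divergences are additive, so this covers all $T$. It compares only weighted integrals of the two curves, however, and does not by itself give (2). Theorem 6(iii) with $f''(t)=t^{\alpha-2}$ recovers their inequality for every Gaussian mixture and every $\alpha\ge\frac12$.

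Zhu, Dong and Wang [20] identified the worst-case pairs for subsampling, and for a single step the order of the two curves is known. Lebeda et al. [14] found that composition can destroy this order for other mechanisms. Numerical accountants [11, 12] can test (2) for given parameters. For random allocation and correlated noise, the two directions have been treated separately [4, 6, 9]. Van Dijk and Ertan [19] recently gave closed-form bounds on the trade-off function of random allocation. We know of no earlier proof of either conjecture.

Gaussian curves were introduced as a scale for privacy by Dong, Roth and Su [7]. Gomez et al. [10] advocate reporting a Gaussian parameter fitted to the numerically computed curve. By Corollary 1(c), the smallest parameter valid on $[0,\varepsilon_0]$ is determined by the endpoint alone.

The geometric ingredients are not ours. Kwapień [13] and Paouris and Valettas [17] used Ehrhard's inequality to show that convex functions of Gaussian vectors are skewed to the right. Chen [3] proved that $\lambda\mapsto\lambda^{-1}\ln\mathbb E_Qe^{\lambda F}$ is convex for convex $F$. That result yields the cases of Theorem 6(ii) in which both weights are powers. Step 1 of our proof is a one-dimensional, expanding counterpart of Caffarelli's contraction theorem [2]. What we add is the pointwise, strict monotonicity of the risk curve's equivalent shift, together with its consequences.
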